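\documentclass[12pt, onecolumn, draftcls]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Capacity Region of the Cognitive Interference Channel with a Legacy Primary Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the general discrete memoryless cognitive interference
channel when the primary pair is a legacy system. Its codebook is
drawn at random, possibly with an inner layer that both receivers
decode, and its receiver uses a single-user decoder. The cognitive
pair may use any code, designed after the primary codebook has been
revealed. We find the capacity region in single-letter form for every
channel, with an exponential strong converse. For the Z-interference
channel the result holds for every noisy primary link and every
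primary decoder. Only two strategies turn out to be needed: the
cognitive pair either decodes the primary codeword, or precodes
against it as if it were memoryless. The converse shows that a
decoding set that does not resolve the primary codeword can be
described with far fewer bits than there are codewords. As a special
case, we solve the problem of encoding against an i.i.d.\ interfering
codebook. The same method shows that, with an i.i.d.\ source codebook,
no relay map for the primitive relay channel with independent noises
beats the better of decode-forward and compress-forward.
\end{abstract}

\vspace*{0.4cm} \noindent {\em Index terms:} Cognitive interference
channel, capacity region, Z-interference channel, Gel'fand-Pinsker
problem, random codebook, relay channel

\newpage

\section{Introduction}
In the cognitive interference channel (IC) \cite{Devroye}, a primary
and a cognitive pair share a medium, and the cognitive transmitter
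knows both messages in advance. The capacity region has been found for
particular classes of channels \cite{WVA,JV,MYK,RTD}, but not in
general. When both outputs depend only on the cognitive input, the
model is the broadcast channel. There, Marton's inner bound is now
known to be loose \cite{HLL}, and the exact characterization in
\cite{SS} needs auxiliary alphabets that grow without bound.

Liu, Mari\'c, Goldsmith and Shamai \cite{LMGS} studied the cognitive
Z-interference channel (ZIC), in which only the cognitive receiver is
disturbed. They asked how the rate and the structure of the primary
code affect the cognitive pair. In their scheme the primary user has a
random superposition code. The cognitive receiver decodes the inner
layer, and the cognitive transmitter applies Gel'fand-Pinsker (GP)
coding \cite{GP} against the outer layer. They proved this optimal
when the primary link is noiseless, and later when it is deterministic
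\cite{LMGS2}. For a noisy link their bounds differ in one term: the
price of precoding is $I(U;X_2|V)$ in the inner bound and $I(U;Y_2|V)$
in the outer bound. Behind this gap lies a concrete question. Over a
noisy link the primary codewords are an exponentially sparse subset of
the typical sequences. A GP code is prepared for every typical
sequence, although it will only ever meet codewords. Can a code that
is fitted to those codewords do better?

Mari\'c, Liu and Goldsmith \cite{MLG} posed this question for a
randomly generated interfering codebook. They showed that decoding the
interference can outperform GP coding, and they gave upper bounds. To
our knowledge the capacity has remained open. The question is also
central to the coexistence model of Jovi\v{c}i\'c and Viswanath
\cite{JV}, in which the primary pair keeps its encoder and a
single-user decoder while the cognitive pair adapts. That work treats
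the Gaussian channel, where dirty-paper coding removes the
interference at no cost. Converses for random coding, such as that of
Bandemer, El Gamal and Kim \cite{BEK}, do not apply here, because they
draw the codes of all users from given ensembles. The cognitive code
is instead chosen from a doubly exponential family, with the primary
codebook in hand.

In this paper we answer the question for every discrete memoryless
cognitive IC, with interference in both directions. We first prove a
converse that holds, for almost every primary codebook, against all
cognitive codes at once. We then show that two familiar schemes meet
it. The cognitive pair should either decode the whole primary
codeword, or ignore the fact that the outer layer comes from a
codebook. Nothing in between helps. Optimizing over the primary
ensemble gives, for every noisy link, the exact limit of the coding
architecture of \cite{LMGS}.

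The new step is a compression of decoding sets. A decoding set can be
replaced by a sparse sample that has about $n$ points for each noise
sphere it could hold. If the sample is as large as the primary
codebook, then the set is so large that the rates are those of
decoding the interference. If the sample is much smaller, then it
cannot have been fitted to the codebook. The set must then also serve
fresh memoryless interference, and the GP converse applies. The
principle that short descriptions generalize is Occam's razor in
learning theory \cite{Occam}. Our use of small samples is close in
spirit to the container method \cite{BMS,ST}. For the final step we
use the entropy identity of K\"orner and Marton \cite{KM}, as in
\cite{LMGS}, and a change of measure as in \cite{GE,TW}.

The method is not tied to cognition. Wu and Xie \cite{WX} asked
whether a relay can compress better by using its knowledge of the
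source codebook, and they treated lossless compression. We prove that,
for an i.i.d.\ codebook and independent noises, no relay map improves
on the two basic schemes of Cover and El Gamal \cite{CEG}. Such a
statement was known when the relay is assumed not to know the codebook
\cite{SES}.

We do not determine the capacity region when the primary code may have
arbitrary structure. Nor do we give a complete answer for a two-layer
code whose inner layer is left undecoded by the cognitive receiver.

\section{System Model}
The channel is $W(y_1,y_2|x_1,x_2)$, with finite alphabets. Pair 1 is
cognitive and Pair 2 is primary. The channel is a ZIC if the law of
$Y_2$ does not depend on $x_1$. Logarithms are to base two,
$[M]=\{1,\dots,M\}$, and boldface letters are sequences of length $n$.

There are three independent uniform messages $m_j\in[M_j]$, where
$M_j=\lceil 2^{nR_j}\rceil$ and $j=0,1,2$. The primary message is
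$(m_0,m_2)$, with inner part $m_0$ and outer part $m_2$. The
cognitive message is $m_1$.

Fix a distribution $P(v,x_2)$ on a finite set
$\mathcal V\times\mathcal X_2$. The \emph{primary codebook} consists
of independent inner codewords $\mathbf v(m_0)\sim P_V^n$ and,
conditionally on these, independent outer codewords
$\mathbf x_2(m_0,m_2)\sim P^n_{X_2|V}(\cdot|\mathbf v(m_0))$.
Transmitter 2 sends $\mathbf x_2(m_0,m_2)$. An ordinary i.i.d.\
codebook is the case $|\mathcal V|=1$, $R_0=0$.

A \emph{cognitive code} is a pair of maps
\begin{align}
f:[M_0]\times[M_1]\times[M_2]\to\mathcal X_1^n,\qquad
g:\mathcal Y_1^n\to[M_0]\times[M_1].
\end{align}
Thus Receiver 1 decodes the inner message, as in the scheme of
\cite{LMGS}. The requirement is vacuous for an i.i.d.\ codebook.

A primary decoder is a \emph{legacy decoder} if it outputs
$(m_0,m_2)$ only when no other pair $(m_0',m_2')$ gives the same joint
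type of $(\mathbf v,\mathbf x_2,\mathbf y_2)$. Otherwise it may
declare an error. This class contains joint typicality decoding,
maximum mutual information decoding, and maximum likelihood decoding
for any memoryless channel model, with ties counted as errors. It also
contains their successive versions. We call a primary decoder
\emph{admissible} if it is a legacy decoder or if the channel is a
ZIC. Outside the ZIC some restriction is needed, since otherwise
Transmitter 1 could ignore the primary codebook and use an arbitrary
broadcast code.

The cognitive code and the primary decoder may depend on the realized
primary codebook in any way. Let $P_c$ be the probability, over
messages and channel noise, that both decoders are correct. A triple
$(R_0,R_1,R_2)$ is \emph{achievable} if there is a sequence
$\epsilon_n\to0$ with the following property: with probability tending
to one over the primary codebook, some cognitive code and admissible
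decoder have $P_c\ge1-\epsilon_n$. The capacity region $\mathcal C(P)$
is the closure of the set of achievable triples.

\section{Converse}
Consider distributions of the form
\begin{align}
P(v,x_2)\,p(u,x_1|v,x_2)\,W(y_1,y_2|x_1,x_2). \label{dist}
\end{align}
Let $\mathcal R(P)$ be the set of nonnegative triples for which there
is such a distribution, with
$|\mathcal U|\le|\mathcal V||\mathcal X_1||\mathcal X_2||\mathcal Y_1|+1$,
that satisfies
\begin{align}
R_2\le I(X_2;Y_2|V),\qquad R_0+R_2\le I(V,X_2;Y_2), \label{prim}
\end{align}
and also satisfies either
\begin{equation}\label{ignore}
\begin{aligned}
R_1&\le I(U;Y_1|V)-I(U;X_2|V),\\
R_0+R_1&\le I(U,V;Y_1)-I(U;X_2|V),
\end{aligned}
\end{equation}
or
\begin{equation}\label{decode}
\begin{aligned}
R_1&\le I(X_1;Y_1|V,X_2),\\
R_1+R_2&\le I(X_1,X_2;Y_1|V),\\
R_0+R_1+R_2&\le I(V,X_1,X_2;Y_1).
\end{aligned}
\end{equation}
The set $\mathcal R(P)$ is compact. It need not be convex.

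\begin{theorem}\label{thmconverse}
If $(R_0,R_1,R_2)\notin\mathcal R(P)$, there is an $\alpha>0$ such
that, with probability tending to one over the primary codebook, every
cognitive code and every admissible decoder have $P_c\le2^{-n\alpha}$.
\end{theorem}
\begin{proof}
See Section \ref{proofconverse}.
\end{proof}
Randomized cognitive codes are covered as well, because their
randomness can be fixed at its best value.

\section{Achievability}
The rates in (\ref{ignore}) come from GP coding against the outer
codeword. The rates in (\ref{decode}) come from superposing the
cognitive codeword on the primary codeword and letting Receiver 1
decode both.

\begin{theorem}\label{thmach}
Suppose that $(R_0,R_1,R_2)$ satisfies (\ref{prim}) and one of
(\ref{ignore}), (\ref{decode}) for a distribution (\ref{dist}) with
finite $\mathcal U$. Then for every $\delta>0$ the triple with entries
$R_j'=\max\{R_j-\delta,0\}$ is achievable with a legacy decoder.
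\end{theorem}
\begin{proof}
See Section \ref{proofach}.
\end{proof}
{\bf Remark:} We claim no novelty for these schemes. They are of the
kind used in \cite{LMGS,MLG,RTD}.

\section{Capacity Region with a Legacy Primary Pair}
Theorems \ref{thmconverse} and \ref{thmach} match, and no condition on
the channel is needed.

\begin{theorem}\label{thmcapacity}
For every discrete memoryless cognitive IC and every $P$, we have
$\mathcal C(P)=\mathcal R(P)$, and the exponential strong converse
holds.
\end{theorem}

Now let the primary pair choose $P$, and let it split its total rate
$R=R_0+R_2$ as it likes.

\begin{corollary}\label{corunion}
The union over $P$ of the sets
$\{(R_1,R_0+R_2):(R_0,R_1,R_2)\in\mathcal C(P)\}$ is the set of
nonnegative pairs $(R_1,R)$ such that
\begin{align}
R_1&\le I(U;Y_1|V)-I(U;X_2|V), \label{u1}\\
R&\le I(V,X_2;Y_2),\\
R_1+R&\le I(U,V;Y_1)-I(U;X_2|V)+I(X_2;Y_2|V) \label{u3}
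\end{align}
for some $p(v,u,x_1,x_2)$ on finite alphabets.
\end{corollary}
\begin{proof}
Eliminating $R_0$ and $R_2$ from (\ref{prim}) and (\ref{ignore}) gives
(\ref{u1})--(\ref{u3}). A triple that satisfies (\ref{prim}) and
(\ref{decode}) satisfies (\ref{u1})--(\ref{u3}) with $(V,X_2)$ in the
role of $V$ and with $U=X_1$.
\end{proof}

For the ZIC this region contains the inner bound of \cite{LMGS}, so it
is the unrestricted capacity region when $Y_2=X_2$. For a noisy link,
the corollary explains the gap left in \cite{LMGS}. As long as the
outer codewords are random and the inner layer is decoded, the price
of precoding is $I(U;X_2|V)$, whatever the cognitive pair does. To do
better, one has to change the primary code or the treatment of its
inner layer.

{\bf Remark:} Suppose that Receiver 1 is asked only for $m_1$. The
proof of Theorem \ref{thmconverse} then goes through with the last
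inequality of (\ref{ignore}) and the last inequality of (\ref{decode})
deleted. Hence decoding the inner layer costs nothing when those two
inequalities are inactive.

\section{Discussion}
The generalized GP problem of \cite{LMGS} has a state that is uniform
on a set of $2^{nR_2}$ sequences, and the designer chooses the set. In
the problem of \cite{MLG} the set is imposed, and its elements are
drawn independently from $P_{X_2}^n$. To solve the latter, take
$|\mathcal V|=1$, $R_0=0$ and $Y_2=X_2$ in Theorem \ref{thmcapacity}.
For $R_2<H(X_2)$ the primary receiver is reliable for almost every
codebook, so we obtain the following.

\begin{corollary}
For $R_2<H(X_2)$, the capacity against an i.i.d.\ interfering codebook
of rate $R_2$ is
\begin{align}
C(R_2)=\max\Big\{C_{\rm GP},\ \max_{p(x_1|x_2)}
\min\big\{I(X_1;Y_1|X_2),\ I(X_1,X_2;Y_1)-R_2\big\}\Big\},
\end{align}
where $C_{\rm GP}=\max_{p(u,x_1|x_2)}[I(U;Y_1)-I(U;X_2)]$.
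\end{corollary}

For example, let the inputs be binary and $P_{X_2}$ uniform, and let
$Y_1=(B,X_1\oplus BX_2)$, where $B$ is an independent fair bit. Since
$H(X_1|U)+H(X_1\oplus X_2|U)\ge H(X_2|U)$, we have
$I(U;Y_1)-I(U;X_2)\le H(X_2|U)/2\le1/2$. An independent uniform
$U=X_1$ attains this value. Hence $C(R_2)=\max\{1/2,\,1-R_2\}$. A
designed set, with $X_2=0$ on a fraction $1-R_2$ of the uses, allows
the rate $1-R_2/2$. So for $R_2\ge1/2$ a random codebook is as harmful
as fully random interference, although it is exponentially sparse.

The same choice between decoding and ignoring appears in relaying.
Consider a channel $p(y|x)p(z|x)$, where the destination sees $Y$ and
the relay sees $Z$. The source has $M=\lceil2^{nR}\rceil$ codewords
drawn independently from $P_X^n$. The relay sends
$\varphi(\mathbf z)\in[J]$, where $J=\lceil2^{nC_0}\rceil$, and the
destination outputs $\psi(\mathbf y,\varphi(\mathbf z))$. The maps
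$\varphi$ and $\psi$ may depend on the codebook in any way. Put
\begin{align}
R_{\rm DF}&=\min\{I(X;Z),\ I(X;Y)+C_0\},\\
R_{\rm CF}&=\max_{p(u|z):\ I(U;Z|Y)\le C_0}I(X;Y,U),
\end{align}
where $X\sim P_X$ and it suffices to take
$|\mathcal U|\le|\mathcal Z|+1$.

\begin{theorem}\label{thmrelay}
If $R<\max\{R_{\rm DF},R_{\rm CF}\}$, then with probability tending to
one over the codebook, some $(\varphi,\psi)$ has vanishing error
probability. If $R>\max\{R_{\rm DF},R_{\rm CF}\}$, there is an
$\alpha>0$ such that, with probability tending to one, every
$(\varphi,\psi)$ decodes correctly with probability at most
$2^{-n\alpha}$.
\end{theorem}
\begin{proof}
See Section \ref{proofrelay}.
\end{proof}
Thus a relay that cannot decode an i.i.d.\ code gains nothing from
knowing it.

\section{Proofs}
We write $a\lesssim b$ for $a\le2^{o(n)}b$. For a joint type $Q$, we
denote type classes and conditional type classes by
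$\mathcal T_Q(\cdot)$ and $\mathcal T_Q(\cdot|\cdot)$. We use the
standard estimates for their sizes and probabilities, and the support
lemma \cite{CK}. We also use two Chernoff bounds for a binomial
variable $N$ with mean $\nu$:
\begin{align}
\Pr[N\le\nu/2]\le e^{-\nu/8},\qquad
\Pr[N\ge t]\le(e\nu/t)^t\quad(t>\nu). \label{chernoff}
\end{align}

\subsection{Two Lemmas}
The first lemma compresses an arbitrary set $D$. The members of
$\mathcal A$ will be noise spheres.

\begin{lemma}\label{sample}
Let $\kappa$ be a positive integer and put $\ell=6(\kappa n+2)$. Let
$\mathcal A$ be a family of at most $2^{\kappa n}$ subsets of a finite
set $\Omega$, each of size $K$. For every $D\subseteq\Omega$ and
$\eta\in(0,1]$, there are $F\subseteq D$ and $\tau\in[\ell]$ such that
$|F|\le2\ell|D|/(\eta K)$ and, for all $A\in\mathcal A$,
\begin{align}
|A\cap D|\ge\eta K\ \Longrightarrow\ |A\cap F|\ge\tau\
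\Longrightarrow\ |A\cap D|\ge\eta K/8. \label{sandwich}
\end{align}
\end{lemma}
\begin{proof}
If $\eta K\le\ell$, take $F=D$ and $\tau=\lceil\eta K\rceil$.
Otherwise keep each point of $D$ independently with probability
$\ell/(\eta K)$, and take $\tau=\ell/2$. The mean of $|A\cap F|$ is at
least $\ell$ if $|A\cap D|\ge\eta K$, and less than $\ell/8$ if
$|A\cap D|<\eta K/8$. By (\ref{chernoff}), a given $A$ violates
(\ref{sandwich}) with probability at most
$\max\{e^{-\ell/8},(e/4)^{\ell/2}\}\le2^{-\ell/6}$. So some $A$
violates it with probability at most $1/4$. By Markov's inequality,
the bound on $|F|$ fails with probability at most $1/2$.
\end{proof}

The second lemma says that a set with a short description cannot
capture many more codewords than its probability warrants.

\begin{lemma}\label{occam}
Let $\xi_1,\dots,\xi_M$ be independent with law $\mu$. Let the sets
$G_b$, indexed by finite binary strings $b$ of length $|b|$, be fixed
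in advance. For $t>0$, with probability at least $1-2^{-t}$,
\begin{align}
\#\{m:\xi_m\in G_b\}\le6M\mu(G_b)+2|b|+1+t\qquad\text{for all }b.
\end{align}
\end{lemma}
\begin{proof}
Since $e/6<1/2$, (\ref{chernoff}) shows that the bound fails for a
given $b$ with probability at most $2^{-2|b|-1-t}$. These numbers sum
to $2^{-t}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmconverse}}\label{proofconverse}
Let $Q$ be a joint type of $(V,X_2,X_1,Y_1)$. For a triple
$(\mathbf v,\mathbf x_2,\mathbf x_1)$ of type $Q_{VX_2X_1}$, put
\begin{align}
A(\mathbf v,\mathbf x_2,\mathbf x_1)
=\mathcal T_Q(Y_1|\mathbf v,\mathbf x_2,\mathbf x_1).
\end{align}
The size $K$ of this set depends only on $Q$. Given $\mathbf v$ and
$D\subseteq\mathcal Y_1^n$, let $\Gamma_\eta(D)$ be the set of all
$\mathbf x_2$ for which some $\mathbf x_1$ gives a triple of type
$Q_{VX_2X_1}$ with
$|A(\mathbf v,\mathbf x_2,\mathbf x_1)\cap D|\ge\eta K$. These are the
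interference sequences, codewords or not, from which Transmitter 1 can
reach $D$.

\emph{Step 1: Typical codebooks.} We show that, with probability
tending to one, the primary codebook has the following three
properties. The constant $c$ depends only on the alphabets and rates.
\begin{enumerate}
\item[(a)] For every type $Q_{VX_2}$, the fraction of pairs
$(m_0,m_2)$ of that type is at most
$2^{\sqrt n-nD(Q_{VX_2}\|P)}$.
\item[(b)] For all $m_0$, $Q$, $D$ and $\eta\in(0,1]$, with
$\mathbf v=\mathbf v(m_0)$,
\begin{align}
\#\{m_2:\mathbf x_2(m_0,m_2)\in\Gamma_\eta(D)\}
\le6M_2P^n_{X_2|V}(\Gamma_{\eta/8}(D)|\mathbf v)
+\frac{cn^2|D|}{\eta K}. \label{key}
\end{align}
\item[(c)] Suppose that
$(\mathbf v(m_0),\mathbf x_2(m_0,m_2),\mathbf y_2)$ has joint type
$Q$, and put $\Delta=D(Q_{VX_2}\|P)+2/\sqrt n$. If
$R_2\ge I_Q(X_2;Y_2|V)+\Delta$ or $R_0+R_2\ge I_Q(V,X_2;Y_2)+\Delta$,
then another message pair has the same joint type with $\mathbf y_2$.
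\end{enumerate}

Property (a) follows from Markov's inequality and a union bound over
types.

For (b), condition on the inner codebook and fix $m_0$. For each $Q$,
each $F\subseteq\mathcal Y_1^n$ and each $\tau\in[\ell]$, let
$G(Q,F,\tau)$ be the set of $\mathbf x_2$ for which some $\mathbf x_1$
gives a triple of type $Q_{VX_2X_1}$ with
$|A(\mathbf v,\mathbf x_2,\mathbf x_1)\cap F|\ge\tau$. Here $\ell$ is
as in Lemma \ref{sample}, with
$2^\kappa\ge|\mathcal X_1||\mathcal X_2|$. These sets do not depend on
the outer codewords, and each can be named with $O(n(|F|+1))$ bits.
Apply Lemma \ref{occam} to them with $t=n+\log M_0$, and take a union
bound over $m_0$. Now let $D$ and $\eta$ be arbitrary. If
$\Gamma_\eta(D)$ is empty, (\ref{key}) is trivial. Otherwise
$|D|\ge\eta K$, and Lemma \ref{sample} gives $F$ and $\tau$ with
\begin{align}
\Gamma_\eta(D)\subseteq G(Q,F,\tau)\subseteq\Gamma_{\eta/8}(D),
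\qquad |F|+1=O\big(n|D|/(\eta K)\big).
\end{align}
The conclusion of Lemma \ref{occam} for this set gives (\ref{key}).

For (c), fix $\mathbf y_2$ and $Q$. Let $p_0$ be the probability that
an inner codeword has joint type $Q_{VY_2}$ with $\mathbf y_2$. Given
this event, let $p_2$ be the probability that one of its outer
codewords completes the type $Q$. Up to polynomial factors,
\begin{align*}
p_0=2^{-n[I_Q(V;Y_2)+D(Q_V\|P_V)]},\qquad
p_2=2^{-n[I_Q(X_2;Y_2|V)+D(Q_{X_2|V}\|P_{X_2|V}|Q_V)]}.
\end{align*}
Put $\lambda=2^{\sqrt n/2}$. For large $n$ the hypothesis gives
$M_2p_2\ge\lambda^2$ or $M_0M_2p_0p_2\ge\lambda^2$. If
$M_2p_2\ge\lambda$, then each inner codeword of the right type has a
binomial number of outer codewords of type $Q$, with mean at least
$\lambda$. Otherwise $M_0p_0\ge\lambda$ and
$M_0M_2p_0p_2\ge\lambda$. The number of indices $m_0$ having an outer
codeword of type $Q$ is then binomial, with mean at least
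$M_0p_0\min\{1,M_2p_2\}/2\ge\lambda/2$. In both cases the count is
below two with probability at most $e^{-\lambda/16}$. This survives a
union bound over the $2^{O(n)}$ choices of $m_0$, $\mathbf y_2$ and
$Q$.

\emph{Step 2: Fixing a joint type.} Suppose that no $\alpha>0$ works
for all large $n$ and all codebooks satisfying (a)--(c). Then, along a
subsequence, there are such codebooks, together with cognitive codes
and admissible decoders, for which $P_c\ge2^{-o(n)}$. We show that
this forces $(R_0,R_1,R_2)\in\mathcal R(P)$.

There are polynomially many types. Hence there is a joint type $Q$ of
$(\mathbf v,\mathbf x_2,\mathbf x_1,\mathbf y_1,\mathbf y_2)$ such
that the event ``both decoders are correct and the type is $Q$'' has
probability $\epsilon=2^{-o(n)}$. By (a),
\begin{align}
\epsilon\le2^{\sqrt n-nD(Q_{VX_2}\|P)
-nD(Q_{Y_1Y_2|VX_2X_1}\|W|Q_{VX_2X_1})}.
\end{align}
So both divergences tend to zero. Along a further subsequence, $Q$
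converges to a law of the form $P(v,x_2)p(x_1|v,x_2)W$.

\emph{Step 3: The primary rates.} A legacy decoder can be correct with
type $Q$ only if both inequalities in (c) fail. In the limit this
gives (\ref{prim}).

For a ZIC, let the decoder be arbitrary. Given the messages, each
point of $\mathcal T_Q(Y_2|\mathbf v,\mathbf x_2)$ has probability at
most $1/K_2$, where $K_2$ is the size of this class. The decoding sets
are disjoint. Summing over $m_2$ for each $m_0$, and then summing over
all pairs, gives
\begin{align}
\epsilon\le\frac{2^{nH_Q(Y_2|V)}}{M_2K_2},\qquad
\epsilon\le\frac{2^{nH_Q(Y_2)}}{M_0M_2K_2}.
\end{align}
In the limit these are again (\ref{prim}).

\emph{Step 4: A small decoding set that serves many codewords.} Put
\begin{align}
D_{m_0m_1}=g^{-1}(m_0,m_1)\cap\mathcal T_Q(Y_1|\mathbf v(m_0)).
\end{align}
For $m=(m_0,m_1,m_2)$, let
$a(m)=|A(\mathbf v,\mathbf x_2,\mathbf x_1)\cap D_{m_0m_1}|/K$ if the
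transmitted triple has type $Q_{VX_2X_1}$, and let $a(m)=0$ otherwise.
All points of $A(\mathbf v,\mathbf x_2,\mathbf x_1)$ are equally
likely outputs, so each has probability at most $1/K$. Hence the
average of $a(m)$ over $m$ is at least $\epsilon$.

The sets $D_{m_0m_1}$ are disjoint. For fixed $(m_0,m_2)$ this gives
$\sum_{m_1}a(m)\le2^{nH_Q(Y_1|V,X_2)}/K$, so
\begin{align}
R_1\le I_Q(X_1;Y_1|V,X_2)+o(1). \label{genie}
\end{align}
It also shows that the average of $|D_{m_0m_1}|$ is at most
\begin{align}
d=\min\left\{\frac{2^{nH_Q(Y_1|V)}}{M_1},\
\frac{2^{nH_Q(Y_1)}}{M_0M_1}\right\}.
\end{align}
At most a fraction $\epsilon/2$ of the pairs $(m_0,m_1)$ have
$|D_{m_0m_1}|>2d/\epsilon$. Since $a(m)\le1$, some other pair has an
average of $a(m)$ over $m_2$ that is at least $\epsilon/2$. Fix this
pair, write $D=D_{m_0m_1}$ and $\mathbf v=\mathbf v(m_0)$, and put
$\eta=\epsilon/4$. Then
\begin{align}
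|D|\lesssim d,\qquad
\#\{m_2:\mathbf x_2(m_0,m_2)\in\Gamma_\eta(D)\}\ge\eta M_2. \label{small}
\end{align}
So one of the two terms on the right of (\ref{key}) is at least
$\eta M_2/2$. Along a further subsequence it is always the same term.

\emph{Step 5: The second term is large.} In this case
$M_2K\lesssim|D|\lesssim d$. Since
$\log K=nH_Q(Y_1|V,X_1,X_2)+o(n)$, the limit gives the last two
inequalities of (\ref{decode}). The first is the limit of
(\ref{genie}).

\emph{Step 6: The first term is large.} In this case
$\Gamma=\Gamma_{\eta/8}(D)$ has probability at least $\eta/12$. It
lies in $\mathcal T_Q(X_2|\mathbf v)$, whose points are equally
likely, so
\begin{align}
\log|\Gamma|\ge nH_Q(X_2|V)-o(n). \label{large}
\end{align}
The codebook now plays no further role. Let $X_2^n$ be uniform on
$\Gamma$. Let $X_1^n$ be a function of $X_2^n$ that witnesses its
membership in $\Gamma$. Let $Y_1^n$ be conditionally uniform on
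$A(\mathbf v,X_2^n,X_1^n)\cap D$. Then
\begin{align}
H(Y_1^n)\le\log|D|,\qquad
H(Y_1^n|X_1^n,X_2^n)\ge nH_Q(Y_1|V,X_1,X_2)-o(n). \label{ent}
\end{align}
Let $T$ be independent and uniform on $[n]$, and put
\begin{align}
U=(T,Y_1^{T-1},X_{2,T+1}^n),\qquad
(V,X_2,X_1,Y_1)=(v_T,X_{2T},X_{1T},Y_{1T}).
\end{align}
The last four variables have law $Q_{VX_2X_1Y_1}$ exactly, and $V$ is
a function of $U$. The differences
$H(Y_1^i,X_{2,i+1}^n)-H(Y_1^{i-1},X_{2,i}^n)$ telescope, which gives
the K\"orner-Marton identity
\begin{align}
H(Y_1^n)-H(X_2^n)=n\big[H(Y_1|U,V)-H(X_2|U,V)\big].
\end{align}
Together with (\ref{small}), (\ref{large}) and (\ref{ent}), this
yields
\begin{align}
\frac1n\log d\ge H(Y_1|U,V)+I(U;X_2|V)-o(1). \label{image}
\end{align}
Conditioning reduces entropy, so
$nH(Y_1|U,V,X_1,X_2)\ge H(Y_1^n|X_1^n,X_2^n)$. By (\ref{ent}),
\begin{align}
I(U;Y_1|V,X_1,X_2)=o(1). \label{markov}
\end{align}

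By the support lemma, we may replace $U$ by a variable with at most
$|\mathcal V||\mathcal X_1||\mathcal X_2||\mathcal Y_1|+1$ values. The
replacement preserves the law of $(V,X_2,X_1,Y_1)$ and the two
quantities $H(Y_1|U,V)-H(X_2|U,V)$ and $H(Y_1|U,V,X_1,X_2)$. Pass to a
convergent subsequence. By (\ref{markov}) and Step 2, the limit is a
marginal of a distribution of the form (\ref{dist}), with the same
$p(x_1|v,x_2)$ as in Step 3. Substituting the two expressions for $d$
into (\ref{image}) gives (\ref{ignore}).

In both cases $(R_0,R_1,R_2)\in\mathcal R(P)$, which completes the
proof.

\subsection{Proof of Theorem \ref{thmach}}\label{proofach}
We use the covering and packing lemmas of \cite[Chapter 3]{EGK}, with
typicality taken with respect to (\ref{dist}).

\emph{Codebook generation}: Draw the primary codebook at rates $R_0'$
and $R_2'$. Under (\ref{ignore}), put $L=I(U;X_2|V)+\delta/2$. For
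each $(m_0,m_1)$, draw a bin of $\lceil2^{nL}\rceil$ sequences
$\mathbf u$ independently from $p^n(\mathbf u|\mathbf v(m_0))$. Under
(\ref{decode}), draw $\mathbf x_1(m_0,m_1,m_2)$ from
$p^n(\mathbf x_1|\mathbf v(m_0),\mathbf x_2(m_0,m_2))$.

\emph{Encoding}: Under (\ref{ignore}), Transmitter 1 picks a sequence
$\mathbf u$ in bin $(m_0,m_1)$ that is jointly typical with
$(\mathbf v,\mathbf x_2)$. By the covering lemma one exists with
probability tending to one. It then draws its input from
$p^n(\mathbf x_1|\mathbf u,\mathbf v,\mathbf x_2)$. Under
(\ref{decode}), it sends $\mathbf x_1(m_0,m_1,m_2)$. In both schemes
the transmitted and received sequences are jointly typical with
probability tending to one.

\emph{Decoding}: Receiver 2 looks for the unique pair $(m_0,m_2)$
whose codewords are jointly typical with $\mathbf y_2$. This is a
legacy decoder. The output depends on the primary codebook only
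through the transmitted codewords. So the packing lemma rules out a
wrong $m_2$ with the correct $m_0$ if $R_2'<I(X_2;Y_2|V)$, and a wrong
$m_0$ if $R_0'+R_2'<I(V,X_2;Y_2)$.

Under (\ref{ignore}), Receiver 1 looks for the unique $(m_0,m_1)$
whose bin contains a $\mathbf u$ jointly typical with
$(\mathbf v(m_0),\mathbf y_1)$. A wrong $m_1$ with the correct $m_0$
is ruled out if $R_1'+L<I(U;Y_1|V)$. A wrong $m_0$ is ruled out if
$R_0'+R_1'+L<I(U,V;Y_1)$.

Under (\ref{decode}), Receiver 1 looks for the unique $(m_0,m_1)$ for
which some $m_2$ makes all three codewords jointly typical with
$\mathbf y_1$. There are three kinds of error: only $m_1$ is wrong,
both $m_1$ and $m_2$ are wrong, or $m_0$ is wrong. They are ruled out
by the strict forms of the three inequalities in (\ref{decode}), in
that order.

Each kind of error can occur only if the message that is decoded
wrongly has positive rate. That rate has then been lowered by
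$\delta$, so the required strict inequality holds. The error
probability, averaged over all random choices, is therefore some
$e_n\to0$. By Markov's inequality, with probability at least
$1-\sqrt{e_n}$ over the primary codebook, some deterministic cognitive
code has error probability at most $\sqrt{e_n}$.

\subsection{Proof of Theorem \ref{thmrelay}}\label{proofrelay}
The direct part is decode-forward and compress-forward with an i.i.d.\
source codebook \cite{CEG}, \cite[Chapter 16]{EGK}, followed by
Markov's inequality. We prove the converse. Unmarked single-letter
quantities refer to $P_X(x)p(y|x)p(z|x)$.

\emph{Step 1: Typical codebooks.} For a joint type $Q$ of $(X,Y,Z)$
and $\mathbf x\in\mathcal T_Q(X)$, put
$A(\mathbf x)=\mathcal T_Q(Z|\mathbf x)$ and
$B(\mathbf x)=\mathcal T_Q(Y|\mathbf x)$. Let $K$ and $L$ be their
sizes. For $F\subseteq\mathcal Z^n$ and nonnegative integers $\tau$,
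$h$ and $r$, define
\begin{align}
G&=\{\mathbf x\in\mathcal T_Q(X):|A(\mathbf x)\cap F|\ge\tau\},\\
E&=\{\mathbf y:\mathbf y\in B(\mathbf x)\text{ for more than $h$
sequences }\mathbf x\in G\},\\
G'&=\{\mathbf x\in G:|B(\mathbf x)\setminus E|\ge r\}.
\end{align}
When $\tau$, $h$ and $r$ are at most $2^{O(n)}$, the set $G'$ can be
named with $O(n(|F|+1))$ bits. Call a codebook typical if it satisfies
the analogue of (a), and the conclusion of Lemma \ref{occam} for all
the sets $G'$ with $t=n$. This has probability tending to one.

Suppose that, along a subsequence of typical codebooks, the success
probability is $2^{-o(n)}$. We show that
$R\le\max\{R_{\rm DF},R_{\rm CF}\}$. As before, there is a type $Q$
such that success with type $Q$ has probability $\epsilon=2^{-o(n)}$.
This type converges to $P_X(x)p(y|x)p(z|x)$ and is supported on the
support of that law.

\emph{Step 2: Fixing a relay index.} Put
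$D_j=\varphi^{-1}(j)\cap\mathcal T_Q(Z)$ and
$B_{mj}=\{\mathbf y\in B(\mathbf x(m)):\psi(\mathbf y,j)=m\}$. Here
and below, $m$ ranges over the codewords of type $Q_X$. Let
$w_{mj}=|A(\mathbf x(m))\cap D_j|/K$, so that $\sum_jw_{mj}=1$. Since
the two outputs are conditionally independent,
\begin{align}
\epsilon\le\frac1M\sum_{m,j}w_{mj}\frac{|B_{mj}|}{L}.
\end{align}
The terms with $|B_{mj}|<\epsilon L/2$ contribute at most
$\epsilon/2$. The nonzero $w_{mj}$ fall into $O(n)$ dyadic ranges.
Hence there is an $\eta\in(0,1]$ for which the sets
\begin{align}
S_j=\{m:\eta\le w_{mj}<2\eta,\ |B_{mj}|\ge\epsilon L/2\}
\end{align}
satisfy $\sum_j\eta|S_j|/M\gtrsim1$. On the other hand,
$\sum_j(|D_j|/|\mathcal T_Q(Z)|+1/J)\le2$. So there is a $j$ such
that, with $s=|S_j|$, $\theta=s/M$ and $D=D_j$,
\begin{align}
\theta\eta\gtrsim\frac{|D|}{|\mathcal T_Q(Z)|},\qquad
\theta\eta\gtrsim\frac1J. \label{cell}
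\end{align}
For this $j$ the sets $B_{mj}$ are disjoint subsets of
$\mathcal T_Q(Y)$, so $s\lesssim2^{nI(X;Y)}$. By (\ref{cell}),
$M\lesssim sJ$, and hence $R\le I(X;Y)+C_0$. If $R\le I(X;Z)$, we
conclude that $R\le R_{\rm DF}$. From now on, assume $R>I(X;Z)$.

\emph{Step 3: Removing the codebook.} Apply Lemma \ref{sample} to $D$
and $\eta$, with the family $\{A(\mathbf x)\}$. The resulting set $G$
contains $\mathbf x(m)$ for all $m\in S_j$, and each of its points has
$|A(\mathbf x)\cap D|\ge\eta K/8$. Counting the pairs
$(\mathbf x,\mathbf z)$ of type $Q_{XZ}$ with $\mathbf z\in D$, and
using (\ref{cell}), gives
\begin{align}
\frac{|G|}{|\mathcal T_Q(X)|}\le\frac{8|D|}{\eta|\mathcal T_Q(Z)|}
\lesssim\theta. \label{Gsize}
\end{align}
Since $|D|\ge\eta K$, the same bound (\ref{cell}) gives
\begin{align}
n(|F|+1)\lesssim\frac{|D|}{\eta K}\lesssim s\,2^{-n(R-I(X;Z))}.
\label{short}
\end{align}
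Take $h=\lfloor8|G|/(\epsilon s)\rfloor$ and
$r=\lceil\epsilon L/4\rceil$. Then
$|E|\le|G|L/(h+1)\le\epsilon sL/8$. By disjointness, at most $s/2$ of
the indices $m\in S_j$ have $|B_{mj}\cap E|\ge\epsilon L/4$. The
codewords of all the others lie in $G'$. Lemma \ref{occam} and
(\ref{short}) now give $s/2\le6MP_X^n(G')+o(s)$. Therefore
\begin{align}
|G'|\gtrsim\theta|\mathcal T_Q(X)|. \label{Gprime}
\end{align}

Let $X^n$ be uniform on $G'$. Given $X^n$, let $Y^n$ and $Z^n$ be
independent and uniform on $B(X^n)\setminus E$ and on $A(X^n)\cap D$,
respectively. By (\ref{Gprime}) and (\ref{cell}),
\begin{align}
H(X^n,Y^n,Z^n)&\ge nH(X,Y,Z)+\log(\theta\eta)-o(n), \label{r1}\\
H(Z^n)\le\log|D|&\le nH(Z)+\log(\theta\eta)+o(n). \label{r2}
\end{align}
Because $Y^n\notin E$, it is compatible with at most $h$ values of
$X^n$. So (\ref{Gsize}) gives
\begin{align}
H(X^n|Y^n)\le\log h\le nH(X)-nR+o(n). \label{r3}
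\end{align}
The memoryless backward channel is $p(x,y|z)=p(x|z)p(y|x)$. The pair
types are $Q_{XZ}$ and $Q_{XY}$, so the conditional divergence from
this channel is
\begin{align}
D(P_{X^nY^n|Z^n}\|p^n_{XY|Z}|P_{Z^n})
=nH(X,Y|Z)-H(X^n,Y^n|Z^n)+o(n).
\end{align}
By (\ref{r1}) and (\ref{r2}), this divergence is $o(n)$. It is also
nonnegative, so (\ref{r1}) and (\ref{cell}) give
\begin{align}
H(Z^n)\ge nH(Z)-nC_0-o(n). \label{r4}
\end{align}

Marton's inequality \cite{Marton} states that a law at divergence
$\Delta$ from a product law on $n$ coordinates can be coupled to it
with expected Hamming distance at most $\sqrt{n\Delta\ln2/2}$. Apply
it for each value of $Z^n$ and average. It allows us to replace
$(X^n,Y^n)$ by the output of the memoryless backward channel with the
same input $Z^n$, while changing $o(n)$ symbols on average. By Fano's
inequality, (\ref{r3}) survives this replacement. We keep the same
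names for the new variables.

\emph{Step 4: Single-letterization.} The rest follows the converse for
a relay without the codebook \cite{SES}. Let $T$ be independent and
uniform on $[n]$, and put $U=(T,X^{T-1},Y_{T+1}^n)$. Then
$U\to Z_T\to(X_T,Y_T)$ is a Markov chain, and $Z_T$ has law $Q_Z$.
Since $Y^{i-1}$ is generated from $X^{i-1}$ alone,
\begin{align}
H(X^n|Y^n)=\sum_{i=1}^nH(X_i|X^{i-1},Y_i^n)=nH(X_T|Y_T,U).
\end{align}
With (\ref{r3}), this gives $R\le I(X_T;Y_T,U)+o(1)$. Given
$(Z^{i-1},Y^{i-1})$, the sequence $X^{i-1}$ is independent of the
later symbols. Hence
\begin{align}
H(Z^n|Y^n)=\sum_{i=1}^nH(Z_i|Z^{i-1},X^{i-1},Y^n)\le nH(Z_T|Y_T,U).
\end{align}
On the other hand, (\ref{r4}) gives
\begin{align}
H(Z^n|Y^n)=H(Z^n)+H(Y^n|Z^n)-H(Y^n)\ge nH(Z|Y)-nC_0-o(n).
\end{align}
Thus $I(U;Z_T|Y_T)\le C_0+o(1)$. By the support lemma, we may assume
$|\mathcal U|\le|\mathcal Z|+1$ while preserving $Q_Z$,
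$H(X_T|Y_T,U)$ and $H(Z_T|Y_T,U)$. Passing to a convergent subsequence
gives $R\le R_{\rm CF}$.

\end{document}
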